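\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[1]

\begin{document}

\title[Area preserving curvature flow]
{Global existence and convergence to traveling waves for an area preserving curvature flow with contact angle condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the area-preserving curvature flow of a plane curve whose endpoints slide on a line at two prescribed contact angles. Kagaya proved that a simple convex curve converges to a traveling wave, provided that the solution is global and has bounded length and curvature. We show that these provisos always hold, for all contact angles in $(0,\pi)$. More precisely, a convex curve, simple or not, evolves for all time exactly when its signed area is positive. Without convexity, and for any rotation index, every solution either becomes singular in finite time or converges exponentially to a traveling wave. All positive graphs converge, whereas some simple curves in the upper half-plane become singular.
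\end{abstract}

\maketitle

\section{Introduction}

Fix two angles $\psi_\pm\in(0,\pi)$. We study a plane curve that moves by curvature, with its area held fixed, while its endpoints slide along the $x$-axis at these angles. The notation follows Kagaya \cite{K}. Let $X=(x,y):[-1,1]\times[0,T)\to\mathbb{R}^2$ parametrize immersed curves $\gamma(t)$ of length $L(t)$, with arc-length $s$ measured from $p=-1$. Write
\[
\cT=X_s=(\cos\Theta,\sin\Theta),\qquad \cN=(-\sin\Theta,\cos\Theta),\qquad \kappa=\Theta_s .
\]
The problem is
\begin{align}
&\langle X_t,\cN\rangle=\kappa-\frac1{L(t)}\int_{\gamma(t)}\kappa\,ds,\label{apcf}\\
&y(\pm1,t)=0,\qquad \cN(\pm1,t)=(\pm\sin\psi_\pm,\cos\psi_\pm).\label{bc}
\end{align}
We normalize $\Theta(-1,t)=\psi_-$. Then $\Theta(1,t)=-\psi_+-2\pi m$ for an integer $m$, which we call the \emph{index}. The signed area
\[
A=\frac12\int_{\gamma(t)}\langle X,\cN\rangle\,ds=\int_{\gamma(t)}y\,dx
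\]
is conserved. Throughout, $T$ is the maximal existence time. A \emph{traveling wave} is a solution $\cW(t)$ that moves by translation at constant speed in the direction $\vec e_1=(1,0)$. As in \cite{K}, curves with $\kappa\le0$ are called \emph{concave}.

For closed curves, Gage \cite{G} showed that \eqref{apcf} takes every convex curve to a circle. There the length decreases. In the present problem its natural substitute is
\[
E=L-x(1,t)\cos\psi_++x(-1,t)\cos\psi_- ,
\]
which decreases but is unbounded below when $\psi_+\ne\psi_-$. For concave graphs with acute contact angles, Shimojo and Kagaya \cite{SK} proved global existence, uniform bounds and the local stability of traveling waves. For all $\psi_\pm$, Kagaya and Kohsaka \cite{KK} found a traveling wave of index $0$, unique up to scaling and translation. Kagaya \cite[Theorem 1.2]{K} then proved convergence to this wave under the following assumptions.
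\begin{itemize}
\item[(A1)] $X(\cdot,0)$ is injective and $x(-1,0)<x(1,0)$.
\item[(A2)] $X(\cdot,0)$ is a $C^2$ immersion satisfying \eqref{bc}.
\item[(A3)] $m=0$.
\item[(A4)] $\kappa(\cdot,0)<0$.
\item[(A5)] $T=\infty$.
\item[(A6)] $|\kappa|$ is bounded uniformly in time.
\item[(A7)] $L$ is bounded uniformly in time.
\end{itemize}
The last three concern the unknown solution. It is left open in \cite{K} whether they follow from the first four, whether the curve stays simple, and what happens when $A\le0$. We answer these questions.

For each $m\ge0$ and $A>0$, Section \ref{sec:tw} constructs a traveling wave $\cW(t)$ of index $m$ and area $A$, with curvature $\kappa_{\cW}<0$. We say that $\gamma(t)$ \emph{converges to the traveling wave} if $T=\infty$ and the following hold for the wave with the same index and area.
\begin{itemize}
\item For large $t$ we have $\kappa<0$, and $\kappa$, as a function of the tangent angle, converges exponentially to $\kappa_{\cW}$ in every $C^j$ norm.
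\item For some $a\in\mathbb{R}$, the Hausdorff distance between $\gamma(t)$ and $\cW(t)+a\vec e_1$ decays exponentially.
\end{itemize}

\begin{thm}\label{thm:concave}
Let $\psi_\pm\in(0,\pi)$. Assume {\rm(A2)}, {\rm(A3)} and $\kappa(\cdot,0)\le0$.
\begin{itemize}
\item[(i)] If $A>0$, then $T=\infty$ and $\gamma(t)$ converges to the traveling wave.
\item[(ii)] If $A\le0$, then $T<\infty$. In this case $L(t)\to0$ as $t\to T$ if and only if $A=0$.
\end{itemize}
\end{thm}

Under (A1)--(A4), the curve $\gamma(0)$ and the segment between its endpoints form a closed curve whose tangent turns monotonically through $2\pi$. Thus they bound a convex domain of area $A>0$, and we obtain the following.

\begin{cor}
For all $\psi_\pm\in(0,\pi)$, {\rm(A1)--(A4)} imply {\rm(A5)--(A7)} and convergence to the traveling wave.
\end{cor}

This holds although the curve can lose its simplicity (Remark \ref{rk:simple}).

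The next theorem removes (A1), (A3), (A4), (A6) and (A7) simultaneously. The reflection $x\mapsto-x$ replaces $(\psi_\pm,m,A)$ by $(\pi-\psi_\pm,-1-m,-A)$. Hence the restriction $m\ge0$ loses no generality.

\begin{thm}\label{thm:general}
Assume only {\rm(A2)}, and let $m\ge0$. Exactly one of the following holds.
\begin{itemize}
\item[(a)] $T<\infty$ and $\int_{\gamma(t)}\kappa^2\,ds\to\infty$ as $t\to T$.
\item[(b)] $T=\infty$, $A>0$, and $\gamma(t)$ converges to the traveling wave.
\end{itemize}
Moreover, $L(t)\le CL(0)$ on $[0,T)$, and $T\le CL(0)^2$ if $A\le0$. Here $C$ depends only on $\psi_\pm$, $m$ and an upper bound for $|\Theta(\cdot,0)|$.
\end{thm}

One might hope that (b) holds for every simple curve in the upper half-plane. This is true for graphs and false in general.

\begin{thm}\label{thm:nonconcave}
\begin{itemize}
\item[(i)] Assume {\rm(A2)}, $|\Theta(\cdot,0)|<\pi/2$ on $[-1,1]$, and $y(\cdot,0)>0$ on $(-1,1)$. Then $\gamma(t)$ converges to the traveling wave.
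\item[(ii)] For every $\psi_\pm\in(0,\pi)$ there is a smooth initial curve satisfying {\rm(A1)--(A3)}, with $y(\cdot,0)>0$ on $(-1,1)$ and $A>0$, for which $T<\infty$.
\end{itemize}
\end{thm}

So in Theorem \ref{thm:concave}(i) concavity cannot be replaced by simplicity. Nor can (A3) be dropped (Remark \ref{rk:unstable}). We do not characterize the non-concave curves for which $T=\infty$.

The main new tool is the anisotropic length $M=\int S_*(\Theta)\,ds$, whose weight $S_*$ is the support function of the traveling wave. It is translation invariant and comparable to $L$, and it decreases along the flow. When $\psi_+=\psi_-$ it equals $E$.

Several related results and methods should be credited. For closed curves, Escher and Ito \cite{EI} proved blow-up for negative area. Nagasawa and Nakamura \cite{NN1,NN2} proved that global solutions converge to circles, possibly multiply covered, by comparing the isoperimetric deficit with the dissipation. Our inequality \eqref{deficit} is an anisotropic version of theirs for curves with boundary. Entropy bounds for convex curves go back to Gage and Hamilton \cite{GH}, and their link with mixed volume inequalities was developed by Andrews \cite{And}. We combine such a bound with the Lyapunov functional of \cite{K}. Non-concave graphs with a constant driving force were treated in \cite{GMSW}. The example in Theorem \ref{thm:nonconcave}(ii) is a boundary counterpart of the singular closed curve proposed in \cite{G} and computed by Mayer \cite{M}.

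More recently, Sinestrari and Weng \cite{SW} proved convergence of convex capillary hypersurfaces under a related nonlocal flow with a single contact angle in $(0,\pi/2]$. Hiroi \cite{H} treated curves with endpoints on two intersecting lines and small curvature oscillation. In both works the limit is stationary.

Section \ref{sec:short} gives the local theory. Section \ref{sec:pre} collects basic identities and proves that $S_*>0$. Theorems \ref{thm:general} and \ref{thm:concave} are proved in Section \ref{sec:main}, and Theorem \ref{thm:nonconcave} in Section \ref{sec:non}.

\section{Short time existence}\label{sec:short}

From now on we assume (A2) and $m\ge0$. Put
\begin{gather*}
\theta_-=\psi_-,\qquad\theta_+=-\psi_+-2\pi m,\qquad I=[\theta_+,\theta_-],\qquad\omega=\theta_--\theta_+,\\
k=-\kappa,\qquad\lambda=\omega/L,\qquad V=\lambda-k .
\end{gather*}
Then \eqref{apcf} reads $X_t=V\cN+\alpha\cT$ for some tangential velocity $\alpha$. The standard evolution formulas are
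\begin{equation}\label{evol}
\Theta_t=V_s-\alpha k,\qquad (ds)_t=(kV+\alpha_s)\,ds .
\end{equation}
Since $y_t=\Theta_t=0$ at the endpoints,
\begin{equation}\label{ends}
\alpha=-V\cot\Theta,\qquad x_t=-\frac{V}{\sin\Theta},\qquad k_s=kV\cot\Theta\qquad\text{at }p=\pm1 .
\end{equation}
With $\cH=\partial_t-\partial_s^2-\alpha\partial_s$ we also have
\begin{equation}\label{heat}
\cH\Theta=0,\qquad \cH y=\lambda\cos\Theta,\qquad \cH k=k^2(k-\lambda).
\end{equation}

As in \cite{GMSW,SK,K}, we use the constant speed parametrization and set $z=s/L$, $\tau=\int_0^tL^{-2}dt$ and $v(z,\tau)=\Theta$. By \eqref{evol} and \eqref{ends},
\begin{equation}\label{normal}
v_\tau=v_{zz}+P[v]v_z,\qquad v(0,\tau)=\theta_-,\qquad v(1,\tau)=\theta_+,
\end{equation}
and $(\log L)_\tau=Q[v]$, where $P[v]=L\alpha$ and
\begin{align*}
P[v]&=-(\omega+v_z(0))\cot\theta_-+zQ[v]+\int_0^zv_z(\omega+v_z)\,dz,\\
Q[v]&=(\omega+v_z(0))\cot\theta_--(\omega+v_z(1))\cot\theta_++\omega^2-\int_0^1v_z^2\,dz .
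\end{align*}
Conversely, a solution of \eqref{normal} determines $L$, then $x(-1,t)$ through \eqref{ends}, and then $X$ by integrating $\cT$. The resulting curves solve \eqref{apcf}--\eqref{bc}.

We need the local theory of these papers in a form where the existence time depends only on $\|v_z\|_{L^2}^2=L\int k^2ds$. Write
\[
\|v\|_*=\sup_\tau\big(\|v_z\|_{L^2}+\tau^{1/4}\|v_z\|_{L^\infty}\big).
\]

\begin{lem}\label{lem:local}
For each $R>0$ there are $\tau_R\in(0,1]$ and $C_R$ with the following properties. Let $v_0\in H^1(0,1)$ have the boundary values in \eqref{normal}, and let $\|v_0'\|_{L^2}\le R$. Then \eqref{normal} has a unique solution on $[0,\tau_R]$ with initial value $v_0$ and $\|v\|_*<\infty$. Any two such solutions satisfy
\[
\|v\|_*\le C_R,\qquad \|v-\tilde v\|_*\le C_R\|v_0'-\tilde v_0'\|_{L^2}.
\]
The solution is smooth for $\tau>0$. On $[\tau_R/2,\tau_R]$, each derivative is bounded in terms of $R$ and its order. If $v_0\in C^1$, then $v_z$ is continuous up to $\tau=0$.
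\end{lem}

\begin{proof}
Subtract $\theta_--\omega z$ from $v$ and write \eqref{normal} in Duhamel form with the Dirichlet heat semigroup $e^{\tau\partial_z^2}$. We have
\[
\|\partial_ze^{\tau\partial_z^2}g\|_{L^2}+\tau^{1/4}\|\partial_ze^{\tau\partial_z^2}g\|_{L^\infty}\le C\tau^{-1/2}\|g\|_{L^2}.
\]
For $g\in H^1_0$ the left side is also at most $C\|g'\|_{L^2}$. On a bounded set for $\|\cdot\|_*$, the nonlinearity $F[v]=P[v]v_z$ satisfies
\[
\|F[v]\|_{L^2}\le C\tau^{-1/4},\qquad\|F[v]-F[\tilde v]\|_{L^2}\le C\tau^{-1/4}\|v-\tilde v\|_* .
\]
So the norm and the Lipschitz constant of the Duhamel term are $O(\tau_R^{1/4})$. The contraction principle gives existence, uniqueness and the two estimates.

For $v_0\in C^1$ the same argument works in $C([0,\tau_1];C^1)$ for small $\tau_1$, because $\|\partial_ze^{\tau\partial_z^2}g\|_{L^\infty}\le C\tau^{-1/2}\|g\|_{L^\infty}$. Finally, $F[v]$ is bounded away from $\tau=0$, so $v_z$ is H\"older continuous there. Since $P[v]$ is as regular as $v_z$ in parabolic H\"older spaces, repeated Schauder estimates give the remaining assertions.
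\end{proof}

Thus (A2) yields a unique maximal solution. It is smooth for $t>0$, its curvature is continuous up to $t=0$, and for a short time it depends continuously on the initial curve. Under (A1)--(A3) it is the solution considered in \cite{K}.

\begin{lem}\label{lem:blow}
If $T<\infty$ and $L$ is bounded, then $\int k^2ds\to\infty$ as $t\to T$.
\end{lem}

\begin{proof}
Suppose that $\int k^2ds\le N$ at some time. Then $L\ge\omega^2/N$ by the Cauchy--Schwarz inequality, and $\|v_z\|_{L^2}^2\le R^2:=N\sup L$. By Lemma \ref{lem:local}, the solution continues for a $\tau$-time $\tau_R$. During this time $Q[v]$ has bounded integral, so $L$ stays bounded below. Hence the solution continues for a $t$-time bounded below in terms of $N$ and $\sup L$. This is impossible close to $T$.
\end{proof}

\section{Preliminaries}\label{sec:pre}

\subsection{Properties preserved by the flow}
Parts (i) and (iii) below are essentially in \cite{K}. We include the short proofs because our hypotheses are weaker.

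\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(i)] $A$ is constant and $L^2\ge2|A|$.
\item[(ii)] The range of $\Theta(\cdot,t)$ is non-increasing in $t$.
\item[(iii)] If $k(\cdot,0)\ge0$, then $k>0$ on $[-1,1]\times(0,T)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $y=0$ at the endpoints, $\frac{d}{dt}\int y\,dx=\int V\,ds=0$. Also $|y|\le L/2$. This proves (i). Part (ii) is the maximum principle for $\cH\Theta=0$. In (iii), $\Theta$ takes values in $I$ by (ii), so the Hopf lemma gives $k>0$ at the endpoints for $t>0$. Now apply the strong maximum principle to the last equation in \eqref{heat}, viewed as a linear equation for $k$.
\end{proof}

The following Robin condition will appear repeatedly:
\begin{equation}\label{robin}
f'(\theta)=f(\theta)\cot\theta\qquad\text{at }\theta=\theta_\pm .
\end{equation}

\begin{lem}\label{lem:var}
Let $\sigma$ be a $C^2$ function on an interval containing the range of $\Theta$, and let $w=\sigma''+\sigma$. If $\sigma$ satisfies \eqref{robin}, then
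\[
\frac{d}{dt}\int\sigma(\Theta)\,ds=-\int w(\Theta)k^2\,ds+\lambda\int_Iw\,d\theta .
\]
\end{lem}

\begin{proof}
By \eqref{evol} and $\Theta_s=-k$, the left side equals
\[
\int\big(\sigma'V_s+\sigma kV+(\sigma\alpha)_s\big)\,ds=\int wkV\,ds+\big[\sigma'V+\sigma\alpha\big]_{p=-1}^{p=1}.
\]
The bracket vanishes by \eqref{ends} and \eqref{robin}. Moreover $\int w(\Theta)k\,ds=\int_Iw\,d\theta$, whether or not $\Theta$ is monotone.
\end{proof}

\subsection{Traveling waves}\label{sec:tw}
The numbers $c$ for which $1+c\sin\theta>0$ on $I$ form a bounded open interval. On it, $\int_I\sin\theta\,(1+c\sin\theta)^{-1}d\theta$ is strictly decreasing in $c$. It tends to $+\infty$ and $-\infty$ at the two ends, where the denominator acquires a zero in $I$. So there is a unique $c$ with
\begin{equation}\label{kstar}
k_*(\theta):=1+c\sin\theta>0\quad\text{on }I,\qquad\int_I\frac{\sin\theta}{k_*}\,d\theta=0 .
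\end{equation}
Integrating $1=(1+c\sin\theta)/k_*$ gives
\begin{equation}\label{Lstar}
\int_I\frac{d\theta}{k_*}=\omega .
\end{equation}

Regard $\cT$ and $\cN$ as functions of the angle $\theta$. In a neighborhood of $I$, define $X_*=(x_*,y_*)$ and its support function $S_*$ by
\[
x_*=-\int_0^{\sin\theta}\frac{d\rho}{1+c\rho},\qquad y_*=\int_\theta^{\theta_-}\frac{\sin\vartheta}{k_*(\vartheta)}\,d\vartheta,\qquad S_*=\langle X_*,\cN\rangle .
\]
Then
\begin{equation}\label{Sstar}
X_*'=-\frac{\cT}{k_*},\qquad S_*''+S_*=\frac1{k_*},\qquad y_*=S_*\cos\theta-S_*'\sin\theta .
\end{equation}
Since $y_*(\theta_\pm)=0$, the function $S_*$ satisfies \eqref{robin}.

The curve $X_*(I)$, traversed from $\theta_-$ to $\theta_+$, satisfies \eqref{bc}. It has length $\omega$, so its normal velocity is $1-k_*=\langle c\vec e_1,\cN\rangle$. Hence, for each $r>0$,
\begin{equation}\label{wave}
\cW(t)=rX_*(I)+\frac{ct}{r}\,\vec e_1
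\end{equation}
is a traveling wave with $\kappa_{\cW}=-k_*/r$. Its area is $r^2A_*$, where $A_*=\frac12\int_IS_*/k_*\,d\theta$. For $m=0$ this is the wave of \cite{KK}.

\begin{lem}\label{lem:pos}
$S_*>0$ on $I$. In particular, $A_*>0$.
\end{lem}

\begin{proof}
We first consider multiples of $\pi$. If $m=0$, the only one in $I$ is $0$, and $S_*(0)=y_*(0)>0$. If $m\ge1$, then $|c|<1$, and we put
\[
g_1=\int_0^\pi\frac{\sin\theta}{k_*}\,d\theta,\qquad g_2=-\int_{-\pi}^0\frac{\sin\theta}{k_*}\,d\theta,\qquad \eta_j=y_*(-2\pi j).
\]
Then $\eta_{j+1}-\eta_j=g_1-g_2$. Since $y_*(\theta_\pm)=0$, we have $0<\eta_0<g_1$ and $0<\eta_m<g_2$. Thus $S_*(-2\pi j)=\eta_j>0$ for $0\le j\le m$. For $0\le j<m$,
\[
S_*(-2\pi j-\pi)=g_2-\eta_j=g_1-\eta_{j+1}.
\]
This is positive. Indeed, $\eta_j\le\eta_m<g_2$ if $g_1\ge g_2$, and $\eta_{j+1}\le\eta_0<g_1$ otherwise.

It follows that $S_*/|\sin\theta|\to+\infty$ at the multiples of $\pi$ in $I$. So this quotient attains its minimum over $I\setminus\pi\mathbb{Z}$, either at $\theta_\pm$ or at a critical point. By \eqref{Sstar}, $(S_*/\sin\theta)'=-y_*/\sin^2\theta$, so in both cases $y_*=0$ at the minimum point. There $S_*=-x_*\sin\theta$, which is positive by the definition of $x_*$.
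\end{proof}

We fix $\delta>0$ so small that $k_*$ and $S_*$ are positive on $J=[\theta_+-\delta,\theta_-+\delta]$.

\section{Global stability of traveling waves}\label{sec:main}

\subsection{Arbitrary initial curves}
We first show that the tangent angle enters $J$ in finite time, unless the solution ends earlier. In Lemma \ref{lem:enter} and Lemma \ref{lem:M}, constants depend only on the data listed in Theorem \ref{thm:general}.

\begin{lem}\label{lem:enter}
There is $t_0\le\min\{T,CL(0)^2\}$ such that $L(t)\le CL(0)$ for $t<t_0$, and $\Theta(\cdot,t)$ takes values in $J$ for $t_0\le t<T$.
\end{lem}

\begin{proof}
Extend $S_*|_J$ to a positive function $\sigma_0\in C^2(\mathbb{R})$ that equals $1$ outside a compact set. Put
\[
d(\theta)=\operatorname{dist}(\theta,I),\qquad\sigma=\sigma_0+Nd^3,\qquad w=\sigma''+\sigma .
\]
Then $\sigma$ satisfies \eqref{robin}, $\mu:=\inf\sigma>0$, and $\int_Iw\,d\theta=\omega$ by \eqref{Lstar}. On $J$ we have $w\ge6Nd$. Outside $J$ we have $w\ge6Nd-\sup|\sigma_0''|$ and $d>\delta$. So $w\ge Nd$ everywhere if $N$ is large.

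Let $t_0$ be the first time at which $\Theta$ takes all its values in $J$, or $t_0=T$ if there is no such time. By Lemma \ref{lem:basic}(ii), the values stay in $J$ afterwards. For $t<t_0$, the function $d(\Theta)$ takes every value in $[0,\delta]$. Therefore
\[
\int d(\Theta)k^2\,ds\ge\frac1L\Big(\int d(\Theta)^{1/2}|\Theta_s|\,ds\Big)^2\ge\frac{4\delta^3}{9L}.
\]
Increase $N$ so that $4N\delta^3/9\ge\omega^2+1$. By Lemma \ref{lem:var}, the functional $\Phi=\int\sigma(\Theta)\,ds\ge\mu L$ satisfies
\[
\Phi'\le-1/L\le-\mu/\Phi\qquad\text{on }(0,t_0).
\]
Hence $\mu^2L^2\le\Phi^2\le\Phi(0)^2-2\mu t$ for $t<t_0$. Since $\Phi(0)\le CL(0)$, the lemma follows.
\end{proof}

For $t\ge t_0$ we define
\[
M=\int S_*(\Theta)\,ds,\qquad\xi=\frac{k}{k_*(\Theta)}-\lambda,\qquad D=\int k_*(\Theta)\,\xi^2\,ds .
\]
By the choice of $J$, we have $C^{-1}L\le M\le CL$.

\begin{lem}\label{lem:M}
For $t_0<t<T$ we have $M'=-D$ and
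\begin{align}
|M-2\lambda A|^2&\le CL^3D,\label{lambda}\\
|M^2-4AA_*|&\le CL^3D.\label{deficit}
\end{align}
\end{lem}

\begin{proof}
Both endpoints lie on the axis, so $\int\sin\Theta\,ds=0$ and $\int k_*(\Theta)\,ds=L$. Hence
\[
D=\int\frac{k^2}{k_*}\,ds-2\lambda\omega+\lambda^2L=\int\frac{k^2}{k_*}\,ds-\lambda\omega .
\]
This equals $-M'$ by Lemma \ref{lem:var}, \eqref{Lstar} and \eqref{Sstar}.

Now fix $t$ and let $Y=X_*(\Theta)$, so that $Y_s=(k/k_*)\cT=(\xi+\lambda)\cT$. Translate $X$ horizontally so that $Z=Y-\lambda X$ vanishes at $s=0$. Then
\begin{equation}\label{Z}
Z_s=\xi\cT,\qquad|Z|^2\le\Big(\int|\xi|\,ds\Big)^2\le CLD .
\end{equation}
The function $\zeta=\langle Z,\cN\rangle=S_*(\Theta)-\lambda\langle X,\cN\rangle$ satisfies
\begin{equation}\label{zeta}
\int\zeta\,ds=M-2\lambda A ,
\end{equation}
which gives \eqref{lambda}. At the endpoints both $X$ and $Y$ lie on the $x$-axis, so $\det(X,Y)=0$ there. Integrating by parts,
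\[
\int\langle X,\cN\rangle\frac{k}{k_*}\,ds=\int\det(Y_s,X)\,ds=\int\det(X_s,Y)\,ds=M .
\]
Also $\int S_*(\Theta)\,k/k_*\,ds=2A_*$. Thus $\int\zeta(\xi+\lambda)\,ds=2A_*-\lambda M$, and \eqref{zeta} gives
\[
\int\zeta\xi\,ds=2(A_*-\lambda M+\lambda^2A).
\]
Combining this with \eqref{zeta}, we obtain the identity
\[
M^2-4AA_*=\Big(\int\zeta\,ds\Big)^2-2A\int\zeta\xi\,ds .
\]
Now \eqref{deficit} follows from \eqref{Z} and $2|A|\le L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The bound $L\le CL(0)$ follows from Lemma \ref{lem:enter} and $M'\le0$. By Lemma \ref{lem:blow}, (a) holds whenever $T<\infty$.

If $t_0<T$, put $\Delta=M^2-4AA_*$. Lemma \ref{lem:M} gives a constant $c_0>0$ with
\begin{equation}\label{ode}
\Delta'=-2MD\le-c_0\frac{|\Delta|}{M^2}\qquad\text{on }(t_0,T).
\end{equation}
If $A\le0$, then $\Delta\ge M^2$, so $(M^2)'\le-c_0$. Hence $T\le t_0+M(t_0)^2/c_0\le CL(0)^2$. When $t_0=T$, this bound is part of Lemma \ref{lem:enter}.

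It remains to treat $T=\infty$, in which case $A>0$. From here on, constants may depend on the solution. Since $M$ decreases, \eqref{ode} gives $\Delta'\le-\nu|\Delta|$ for some $\nu>0$. If $\Delta$ were ever negative, it would tend to $-\infty$, contrary to $\Delta\ge-4AA_*$. Thus $0\le\Delta\le Ce^{-\nu t}$, and
\begin{equation}\label{tail}
\int_t^\infty D\,dt=M(t)-2\sqrt{AA_*}\le Ce^{-\nu t}.
\end{equation}

The length is bounded above and below, so $t$ and $\tau$ are comparable. Since $k=k_*(\Theta)(\lambda+\xi)$, there is $R$ such that $\|v_z\|_{L^2}\le R$ whenever $D\le1$. By \eqref{tail}, for large $\tau$ the interval $[\tau-\tau_R,\tau-\tau_R/2]$ contains a time at which $D\le1$. Restarting Lemma \ref{lem:local} there, we see that all derivatives of $v$ and $L$ are uniformly bounded for large times.

In particular $D$ is Lipschitz in $t$, so \eqref{tail} gives $D\le Ce^{-\nu t/2}$. By interpolation, $\xi\to0$ exponentially in every $C^j$ norm in $z$. By \eqref{lambda} and \eqref{tail}, $\lambda\to1/r$ exponentially, where $r=\sqrt{A/A_*}$. So $k=k_*(\Theta)(\lambda+\xi)$ is bounded below by a positive constant for large $t$. We may therefore change variables from $z$ to $\theta$, and $k\to k_*/r$ exponentially in every $C^j(I)$.

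Finally, by \eqref{Z},
\[
X-X(-1,t)=\lambda^{-1}\big(X_*(\Theta)-X_*(\theta_-)-Z\big),
\]
and $Z\to0$ exponentially. By \eqref{ends}, at $p=-1$ we have
\[
x_t=\frac{k-\lambda}{\sin\theta_-}=\lambda c+\frac{k_*(\theta_-)\,\xi}{\sin\theta_-},
\]
which tends to $c/r$ exponentially. So $x(-1,t)-ct/r$ converges exponentially. Comparing with \eqref{wave} gives the convergence in the Hausdorff distance.
\end{proof}

\subsection{Concave initial curves}
Assume now that $m=0$ and $k(\cdot,0)\ge0$. By Lemma \ref{lem:basic}(iii), for $t>0$ we may parametrize $\gamma(t)$ by $\theta\in I$. In this subsection, time derivatives are taken at fixed $\theta$.

Put $u=k-\lambda$. The support function $S=\langle X,\cN\rangle$ satisfies
\[
S_t=-u,\qquad S_{\theta\theta}+S=1/k,\qquad y=S\cos\theta-S_\theta\sin\theta .
\]
Thus $S$, and hence $u$, satisfies \eqref{robin}. Since $L=\int_Id\theta/k$, we also have
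\begin{equation}\label{ktheta}
k_t=k^2(u_{\theta\theta}+u),\qquad L'=-\int_I\frac{k_t}{k^2}\,d\theta .
\end{equation}
Define the symmetric bilinear form
\[
\cB(f,g)=\int_I(fg-f'g')\,d\theta+\big[fg\cot\theta\big]_{\theta_+}^{\theta_-}.
\]
If $g$ satisfies \eqref{robin}, then $\cB(f,g)=\int_If(g''+g)\,d\theta$. The next lemma is a Minkowski-type inequality that does not require $\gamma(t)$ to be simple.

\begin{lem}\label{lem:mink}
If $A\ge0$, then $q(t):=\cB(u,u)\le0$.
\end{lem}

\begin{proof}
Let $f$ be smooth with $f(0)=0$. Since $I\subset(-\pi,\pi)$, we can write $f=g\sin\theta$ with $g$ smooth. The identity
\[
f'^2-f^2=g'^2\sin^2\theta+(g^2\sin\theta\cos\theta)'
\]
gives $\cB(f,f)=-\int_Ig'^2\sin^2\theta\,d\theta\le0$. Next,
\[
\cB(S,S)=\int_I\frac Sk\,d\theta=2A,\qquad\cB(u,S)=\int_I\frac{k-\lambda}{k}\,d\theta=0 .
\]
Also $S(0,t)=\int_0^{\psi_-}\sin\theta/k\,d\theta>0$. Take $f=u-\beta S$ with $\beta=u(0,t)/S(0,t)$. Then $q+2\beta^2A=\cB(f,f)\le0$.
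\end{proof}

\begin{lem}\label{lem:curv}
Let $A\ge0$, $t_1\in(0,T)$ and $L_0>0$. Then $k$ is uniformly bounded over those $t\in[t_1,T)$ for which $L(t)\ge L_0$.
\end{lem}

\begin{proof}
Let $H=\int_I\log k\,d\theta$. By \eqref{ktheta},
\begin{equation}\label{entropy}
H'=\int_I(u+\lambda)(u_{\theta\theta}+u)\,d\theta=q-\omega\frac{L'}L .
\end{equation}
By Lemma \ref{lem:mink}, $H+\omega\log L$ is non-increasing. So $e^{H/\omega}\le C/L$ on $[t_1,T)$.

The next computation is that of \cite[Section 4]{K}, whose functional $F$ equals $q/2$. We use \eqref{ktheta}, then $\lambda'=-\omega L'/L^2$, the Cauchy--Schwarz inequality and \eqref{entropy}:
\begin{align*}
q'=2\cB(u_t,u)&=2\int_I(k_t-\lambda')\frac{k_t}{k^2}\,d\theta=2\int_I\frac{k_t^2}{k^2}\,d\theta-2\omega\frac{L'^2}{L^2}\\
&\ge\frac2\omega\Big(H'^2-\omega^2\frac{L'^2}{L^2}\Big)=\frac{2q}\omega\Big(H'-\omega\frac{L'}L\Big).
\end{align*}
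Hence $qL^2e^{-2H/\omega}$ is non-decreasing, and $-q\le Ce^{2H/\omega}L^{-2}\le CL^{-4}$.

Fix a time with $L\ge L_0$, and suppose that $\bar k=\max_Ik\ge1$. We have shown that $H\le C$ and $-q\le C$. By the definition of $\cB$,
\[
\int_Ik_\theta^2\,d\theta\le-q+C\max_Iu^2\le C\bar k^2 .
\]
So $|k(\theta)-k(\tilde\theta)|\le C\bar k|\theta-\tilde\theta|^{1/2}$. Consequently $k\ge\bar k/2$ on an interval whose length $\delta_0>0$ does not depend on $t$. Elsewhere we use $\log k\ge-1/k$, and obtain
\[
C\ge H\ge\delta_0\log(\bar k/2)-L .
\]
Since $L$ is bounded by Theorem \ref{thm:general}, so is $\bar k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
If $A>0$, then $L^2\ge2A$, so $k$ is bounded by Lemma \ref{lem:curv}. This excludes (a) in Theorem \ref{thm:general} and proves (i).

If $A\le0$, then (a) holds. When $A=0$, Lemma \ref{lem:curv} and $\int k^2ds\to\infty$ force $L\to0$. When $A<0$, we have $L^2\ge2|A|>0$.
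\end{proof}

\begin{rk}\label{rk:simple}
Simplicity can be lost whenever $\psi_++\psi_->\pi$. For such angles there is a curve of index $0$ with $k>0$ whose endpoints coincide. We may arrange that $k>\lambda$ at both endpoints. By \eqref{ends}, $x(1,t)<x(-1,t)$ for small $t>0$, so $\gamma(t)$ crosses itself. By continuous dependence, the same happens for nearby curves satisfying (A1)--(A4).

Case (ii) of Theorem \ref{thm:concave} also occurs for these angles. Prolonging both ends of such a loop beyond the crossing adds an inverted triangle, whose area counts negatively and can be arbitrarily large.
\end{rk}

\begin{rk}\label{rk:unstable}
For $m\ge1$, there are concave curves arbitrarily close to the traveling wave with $T<\infty$. Indeed, $\sin\theta$ solves $f''+f=0$ and \eqref{robin}, and it has $2m+1$ zeros in $I$. By Sturm--Liouville theory, $\cB$ is positive definite on a space of dimension $2m+1$ of smooth functions satisfying \eqref{robin}. Choose $\varphi\ne0$ in this space with $\cB(\varphi,S_*)=0$. For small $\eps\ne0$, the curve with support function $S_*+\eps\varphi$ has $M=2A_*$ and $A>A_*$. So $\Delta<0$, which is incompatible with $T=\infty$ by the proof of Theorem \ref{thm:general}.
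\end{rk}

\section{Non-concave initial curves}\label{sec:non}

Both parts of Theorem \ref{thm:nonconcave} use barriers for $k$ that depend on $\Theta$. By \eqref{heat}, every smooth function $K$ satisfies
\begin{equation}\label{barrier}
\cH\big(\pm k-K(\Theta)\big)=k^2\big(\pm k\mp\lambda+K''(\Theta)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nonconcave}(i)]
By Lemma \ref{lem:basic}(ii), $|\Theta|\le\ell$ for some $\ell<\pi/2$. So $\gamma(t)$ remains a uniformly Lipschitz graph. Since $\cH y>0$, we have $y>0$ on $(-1,1)$. Moreover $A>0$, the length is bounded above and below, and $\max y\ge A/L$. Hence there is $\rho>0$ such that, at every time, the open region between $\gamma(t)$ and the axis contains a closed disc of radius $\rho$.

Suppose that $T<\infty$. Choose $t_1\in(0,T)$ with $T-t_1<\rho^2/4$, and take such a disc at time $t_1$. Let $x_1$ be the abscissa of its center. Since $\lambda>0$, the comparison principle keeps $\gamma(t)$ above the concentric circle of radius $\sqrt{\rho^2-2(t-t_1)}$. So for $t\in[t_1,T)$ the curve crosses the line $x=x_1$ at height at least $\rho$.

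Consider the functions $Ny\pm(\Theta-\psi_-)$ on the arc $\{x\le x_1\}$. They are supersolutions for $\cH$ and vanish at $p=-1$. For large $N$ they are non-negative at $t=t_1$ and on $x=x_1$, and hence everywhere. Differentiating at $p=-1$ gives $|k(-1,t)|\le N$. The other endpoint is treated in the same way.

Now let $K(\theta)=N_1\cos\beta\theta$ with $1<\beta<\pi/(2\ell)$. For large $N_1$ we have $|k|<K(\Theta)$ at $t=t_1$ and at the endpoints, and $K''+K+\lambda<0$ on $[-\ell,\ell]$. At a first point where $\pm k=K(\Theta)$, the left side of \eqref{barrier} would be non-negative and the right side negative. So $k$ is bounded, which contradicts (a) in Theorem \ref{thm:general}. Thus $T=\infty$ and (b) holds.
\end{proof}

For part (ii) we use Angenent's theorem \cite{An} in the following form. Let a solution of a linear parabolic equation with smooth coefficients on a compact interval be nonzero at both ends. Then its number of zeros is finite and non-increasing in time, and it drops strictly across any time at which there is a multiple zero.

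\begin{proof}[Proof of Theorem \ref{thm:nonconcave}(ii)]
The initial curve will have a small hook at the endpoint $p=-1$, followed by a low point just above the axis. The low point moves below the axis, and then the hook collapses.

\emph{Step 1: the initial curves.}
Fix a smooth arc $\Gamma$ that starts as the graph $y=x^4$, traversed from right to left through the origin, where $\Theta=\pi$. Let it continue with $k>0$ and end at $(1,0)$ with $\Theta=-\psi_+$. Its part after the origin and the segment $[0,1]\times\{0\}$ bound a convex domain.

For small $\eps>0$, discard the part of $\Gamma$ before the point $(\eps,\eps^4)$. Replace it by a hook of diameter $O(\eps^4)$ that leaves the axis with $\Theta=\psi_-$ and turns counterclockwise. We take for the hook a circular arc, followed by a very short transition on which $k$ increases to its value on $\Gamma$. On the hook and the adjacent part of $y=x^4$, the tangent angle varies by less than $\pi$, so the curve is simple.

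Next, near the origin, replace $y=x^4$ by $y=x^4+h(1+x^2)\chi(x)$. Here $\chi\ge0$ is a cutoff function supported in $|x|<\eps/2$ and equal to $1$ near $0$, and $h>0$ is small depending on $\eps$. The resulting curve has these properties.
\begin{itemize}
\item It satisfies (A1)--(A3), and $y>0$ on $(-1,1)$.
\item $\Theta$ takes values in $[-\psi_+,3\pi/2]$ and has exactly one zero, which is simple.
\item $\Theta-\pi$ has exactly two zeros, both simple. The first is at height at most $\eps$ and the second is at height $h$.
\end{itemize}
The lengths of these curves are uniformly bounded, and their areas are uniformly positive. By Theorem \ref{thm:general} and Lemma \ref{lem:basic}(i), their evolutions satisfy $0<\lambda_0\le\lambda\le\lambda_1$, with constants independent of $\eps$ and $h$.

\emph{Step 2: an upper bound for $k$.}
On $\Gamma$, the curvature $k$ is a continuous function of $\Theta$ that vanishes at $\pi$. On the hook, $k\le C\eps^2$. So there is a smooth $K>0$ on $[-\psi_+,3\pi/2]$, independent of small $\eps$ and $h$, such that $K(\pi)=\lambda_0/2$ and $k<K(\Theta)$ at $t=0$. After a uniformly small change of $K$ near $\theta_\pm$, we may also assume that
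\[
\mp K'(\theta_\pm)>|\cot\theta_\pm|\,\big(\lambda_1+K(\theta_\pm)+\lambda_0\big).
\]
Choose $N>(\max K+\lambda_0)^2(\max K+\lambda_0+\max|K''|)$ and put $t_1=\lambda_0/(4N)$.

We claim that $G=k-K(\Theta)-Nt$ stays negative for $t\le t_1$, as long as the solution exists. At a first zero of $G$ we would have $0<k\le K(\Theta)+\lambda_0$. If that zero is interior, \eqref{barrier} gives $\cH G<0$, which is impossible. At an endpoint, \eqref{ends} gives
\[
G_s=k\big((\lambda-k)\cot\Theta+K'(\Theta)\big).
\]
This is positive at $p=-1$ and negative at $p=1$, which is again impossible at a maximum. The claim follows, and in particular
\begin{equation}\label{flat}
k\le\tfrac34\lambda_0\qquad\text{wherever }\Theta=\pi\text{ and }t\le t_1 .
\end{equation}

\emph{Step 3: the singularity.}
Fix a small $\eps<\lambda_0t_1$. As $h\to0$, the initial curves converge in $C^2$ to a curve with $\max\Theta>\pi$. By Lemma \ref{lem:local}, there is $t_2>0$ such that, for all small $h$, the solution exists and satisfies $\max\Theta(\cdot,t)>\pi$ on $[0,t_2]$. Fix such an $h$ with $h<\lambda_0t_2/8$. Let $[0,t^*)$, with $t_2<t^*\le T$, be the maximal interval on which $\max\Theta(\cdot,t)>\pi$.

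For $t<t^*$, the function $\Theta-\pi$ has at least two zeros, since it is negative at both ends. By Angenent's theorem it has exactly two zeros $p_1(t)<p_2(t)$, and both are simple. Likewise $\Theta$ has exactly one zero, which must lie in $(p_2,1)$.

Let $y_i(t)=y(p_i(t),t)$. Since $y_s=0$ and $\cN=(0,-1)$ at $p_i$, we have $y_i'=k-\lambda$. At $p_1$ we have $k<0$. Also $y_1>0$, because $0<\Theta<\pi$ on $[-1,p_1)$. Therefore $0<y_1\le\eps-\lambda_0t$, and so $t^*<t_1$. By \eqref{flat}, $y_2\le h-\lambda_0t/4$. Hence
\[
\int_{\{\Theta>\pi\}}\sin\Theta\,ds=y_2-y_1\le-\frac{\lambda_0t_2}8\qquad\text{for }t_2\le t<t^* .
\]
If $t^*<T$, then $\max\Theta(\cdot,t^*)=\pi$, and the left side tends to $0$ as $t\to t^*$. This is a contradiction, so $T=t^*<\infty$.
\end{proof}

\end{document}
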